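# A short proof that dense critical graphs with small minimum core degree are overfull

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Chen and Shan proved that a $\Delta$-critical graph of order $n$ is overfull if $\Delta>n/2+1$ and its core has a vertex of degree at most two. We give a short proof, which also covers $\Delta=n/2+1$. We delete that vertex and record the colours missing at its neighbours in an auxiliary graph. One extremal choice produces a path in this graph whose colours can be moved without changing the missing colours anywhere else. The only result we quote is Vizing's Adjacency Lemma.

## 1. Introduction

Let $G$ be a finite simple graph with $n$ vertices and maximum degree $\Delta$. It is *$\Delta$-critical* if it has no proper $\Delta$-edge-colouring but every proper subgraph has one. It is *overfull* if $|E(G)|>\Delta\lfloor n/2\rfloor$. Its *core* $G_\Delta$ is the subgraph induced by the vertices of degree $\Delta$.

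**Theorem.** *Let $G$ be a $\Delta$-critical graph of order $n$ with $\delta(G_\Delta)\le 2$ and $\Delta\ge n/2+1$. Then $n$ is odd and $|E(G)|=\Delta(n-1)/2+1$. In particular, $G$ is overfull.*

**Previous results.** For $\Delta>n/2+1$ this is the main theorem of Cao, Chen and Shan [1]. It is a case of the Overfull Conjecture of Chetwynd and Hilton [6], which predicts that every $\Delta$-critical graph with $\Delta>n/3$ is overfull. Cao, Chen, Jing and Shan proved overfullness when $\Delta(G_\Delta)\le2$ and $\Delta\ge4$ [2], and when $\delta(G_\Delta)\le k$ and $\Delta\ge 2n/3+3k/2$ [3].

For sufficiently large $n$ no condition on the core is needed. Chen, McDonald and Shan [5] showed this for $\Delta\ge(1+\varepsilon)n/2$, and Chen, Folz and Shan [4] for $\Delta\ge2\lfloor (n-1)/8\rfloor$. These are long asymptotic arguments. To my knowledge, the proof in [1] is the only previous proof of its theorem for all $n$.

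**What is new.** The contribution is the proof; the extra case $\Delta=n/2+1$ is a by-product. The proof in [1] uses multifans, Kierstead paths, three types of $\tau$-sequences, shiftings, several notions of stable colouring and pseudo-fans, and it needs a separate argument to exclude even $n$. We replace these by one auxiliary graph and two recolouring moves. Both moves change missing colours only on one fixed set of vertices, which removes most of the bookkeeping. The parity of $n$ follows in one line at the end.

**Ideas taken from elsewhere.** Treating the extension of a colouring of $G-r$ as a problem of distinct representatives goes back to Ehrenfeucht, Faber and Kierstead [7]. Our spine plays the role of the maximum multifan in [1]. Lemma 2 is a symmetric, stronger form of [1, Lemma 2.9], Lemma 3 corresponds to the usual linkage properties of Vizing fans, and the final degree count follows [1]. All of these are proved here. We quote only the following.

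**Vizing's Adjacency Lemma [8].** *If $xy$ is an edge of a $\Delta$-critical graph, then $x$ has at least $\Delta-d(y)+1$ neighbours of degree $\Delta$ other than $y$.*

## 2. The graph of missing colours

Let $G$ be as in the theorem. Since $n\ge\Delta+1$, we have $\Delta\ge3$. A critical graph has no isolated vertex, so two applications of the Adjacency Lemma show that every vertex has at least two neighbours of degree $\Delta$. Fix a vertex $r$ of degree $\Delta$ with exactly two such neighbours, $u$ and $v$. Let $S$ be the set of its other $\Delta-2$ neighbours. By the Adjacency Lemma, they all have degree $\Delta-1$.

Put $H=G-r$. A *colouring* is a proper edge-colouring of $H$ with colours $1,\dots,\Delta$. A vertex *misses* a colour if none of its edges in $H$ has that colour. Thus $u$ and $v$ miss one colour each, and each vertex of $S$ misses two.

If $w$ misses $\alpha$, the *$\alpha\beta$-path at $w$* is the maximal path starting at $w$ whose edges are coloured $\alpha$ or $\beta$. *Swapping* the two colours on this path gives another colouring, and changes missing colours only at the ends of the path.

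Given a colouring, define a multigraph $M$ whose vertices are the $\Delta$ colours. We call its edges *links*.

- Each $s\in S$ is a link joining the two colours that $s$ misses.
- Each of $u,v$ is a *half-link*, with a single end at the colour it misses.

Half-links count as links and contribute $1$ to the degree. So $M$ has $\Delta$ colours and $\Delta$ links. We use two simple facts.

**(F1)** If a link $w$ misses $\alpha$ but not $\beta$, then swapping the $\alpha\beta$-path at $w$ moves an end of $w$ from $\alpha$ to $\beta$. It moves at most one other link-end between $\alpha$ and $\beta$, and changes nothing else in $M$.

**(F2)** Suppose some marked colours lie in distinct components of a forest. If one link-end is moved from one marked colour to another, the marked colours still lie in distinct components. Indeed, the move just transfers a branch containing no marked colour.

The *span* of a colouring is the distance in $M$ between the colours missed by $u$ and $v$, possibly $\infty$. Let $\ell$ be the **largest span of any colouring**. For $s\in S$, a $\Delta$-edge-colouring of $G-rs$ restricts to a colouring in which $u$ and $v$ miss different colours. Hence $\ell\ge1$.

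Call a colouring *good* if $M$ contains a path
$$c_0,\ s_1,\ c_1,\ \dots,\ s_\ell,\ c_\ell$$
with the following two properties.

- The half-link $s_0:=u$ is at $c_0$, and the half-link $s_{\ell+1}:=v$ is at $c_\ell$.
- With $X=\{s_0,\dots,s_{\ell+1}\}$, the colours $c_0,\dots,c_\ell$ lie in distinct components of the graph $R=M-X$ obtained by deleting these links.

We call this path the *spine*. Note that $s_i$ and $s_{i+1}$ are the only members of $X$ that miss $c_i$.

**Lemma 1.** *The number $\ell$ is finite, and a good colouring exists.*

*Proof.* Call a component *bare* if it is a tree without half-links. Among colourings of span $\ell$, choose one for which $M$ has the fewest bare components.

Every component that is not bare has at least as many links as colours. If none is bare, equality holds in each, so each is a tree with one half-link or is unicyclic with no half-link. We can then assign to each link $w$ one of its ends, using every colour once. Giving $rw$ that colour extends the colouring to $G$, which is impossible.

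So $M$ has a bare component $T$, and therefore also a component $K$ with more links than colours. Repeatedly delete from $K$ a colour of degree one together with its link. What remains is a connected graph $Y$ with more links than colours and with minimum degree at least two.

Suppose a colour $\alpha$ has degree at least three in $Y$. Choose a colour $\tau$ in $T$ and a link $w$ of $Y$ at $\alpha$, and swap the $\alpha\tau$-path at $w$. By (F1), the old and new $M$ give the same graph when $\alpha$ and $\tau$ are identified. In the old $M$, this identification merely attaches $T$ at one colour, so it preserves the distance between the two half-links. In the new $M$, it cannot increase that distance. Hence the new span is still $\ell$.

Let $Y'$ be the graph now formed by the links of $Y$. In $Y'$, the degrees of $\alpha$ and $\tau$ are positive and sum to at least three, and all other degrees are at least two. So no component of $Y'$ is bare. Every colour of $K\cup T$ is connected in the new $M$ to $\alpha$ or $\tau$, so none lies in a bare component. The number of bare components has decreased, a contradiction.

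Thus $Y$ is 2-regular. Having more links than colours, it is a path with a half-link at each end. Since $K$ is obtained from $Y$ by attaching trees, this path has length $\ell$ and is a spine. ∎

## 3. Moving the spine

Consider a good colouring. A colour is *spare* if it is not on the spine. From now on, "component" means a component of $R$ unless stated otherwise. A component is *vacant* if it contains no spine colour.

The graph $R$ has $\Delta$ colours and $\Delta-2-\ell$ links. It therefore has at least $\ell+2$ components, and at least $\ell+3$ if it contains a cycle (two parallel links count as a cycle). Hence **there is a vacant component, and there are at least two if $R$ has a cycle.**

**Lemma 2.** *If $\tau$ is spare, then for each $0\le i\le\ell$ the vertices $s_i$ and $s_{i+1}$ are the ends of one $c_i\tau$-path.*

*Proof.* First suppose that the component of $\tau$ contains no $c_j$ with $j\ne i$. If the $c_i\tau$-path at $s_{i+1}$ does not end at $s_i$, then it ends outside $X$. Swap it. By (F1), there is still no link outside $X$ leaving the union of the old components of $c_i$ and $\tau$, and the other components are unchanged. So any path in $M$ between the two half-links must use all of $s_1,\dots,s_\ell$. These links alone no longer form such a path, since $s_i$ still ends at $c_i$ whereas $s_{i+1}$ has moved to $\tau$. The span now exceeds $\ell$, a contradiction.

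Thus the lemma holds in this case. Moreover, swapping the path from $s_i$ to $s_{i+1}$ gives a good colouring in which $\tau$ replaces $c_i$ on the spine.

Now suppose that the component of $\tau$ contains $c_j$ with $j\neq i$. By the first case, we can replace $c_j$ by a colour in a vacant component. This does not change the edges coloured $c_i$ or $\tau$, and afterwards the first case applies to $c_i$ and $\tau$. ∎

This proof describes our main move. To **slide** a spine colour $c$ to a spare colour $\tau$:

1. If the component of $\tau$ contains a spine colour other than $c$, first replace that colour by one in a vacant component, as above.
2. Swap the $c\tau$-path given by Lemma 2.

The result is a good colouring in which $\tau$ takes the place of $c$, and $c$ is spare. Step 1 involves neither $\tau$ nor any colour in the component of $c$. It is not needed when the component of $\tau$ is vacant.

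The second move involves two spine colours.

**Lemma 3.** *Suppose $R$ is a forest. Let $s\in X\cap S$ lie between the colours $\alpha$ and $\beta$ on the spine, and suppose $s$ misses $\alpha$ but not $\beta$. Then the $\alpha\beta$-path at $s$ ends in $X$. Swapping it, together with at most one other $\alpha\beta$-path with both ends in $X$, gives a good colouring with the same set of spine colours.*

*Proof.* By symmetry, let $\alpha=c_i$, $s=s_{i+1}$ and $\beta=c_j$, where $j\ge i+2$. Suppose the path at $s$ ends outside $X$, and swap it. Then no link of $X$ joins $\{c_0,\dots,c_i\}$ to $\{c_{i+1},\dots,c_\ell\}$. By (F2), these $\ell+1$ colours still lie in distinct components of $M-X$. So the span is infinite, contrary to Lemma 1.

Symmetrically, the $\alpha\beta$-path at $s_j$ ends in $X$. If $s_{i+1}$ and $s_j$ are the ends of one path, swapping it reverses the part of the spine strictly between $c_i$ and $c_j$. Otherwise their two paths end at $s_i$ and $s_{j+1}$, in some order, and swapping both interchanges $c_i$ and $c_j$ on the spine. ∎

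Both moves swap only paths with both ends in $X$. This has a consequence that we use throughout.

**(P)** The moves preserve $X$, $R$, and the colours missed by every vertex $x\notin X$. If such an $x$ misses $\alpha$ or $\beta$, then its $\alpha\beta$-path is untouched when we slide $\alpha$ to $\beta$, or apply Lemma 3 to $\alpha$ and $\beta$.

**Lemma 4.** *Let $s\in X\cap S$, and let $xy$ be an edge of $H$ such that $x\notin X$ and $x$ misses a colour $b$. Then a sequence of moves makes $s$ miss the colour of $xy$. In particular, $y\ne s$.*

*Moreover, if $a\ne b$ is a spare colour in the component of $b$, and $xy$ is not coloured $a$, then none of these moves involves $a$.*

*Proof.* Let $K$ be the component of $b$. Make $K$ vacant by sliding its spine colour, if it has one, into a vacant component. Let $\gamma$ be the colour that $xy$ now has.

Suppose $\gamma$ is on the spine and $R$ has a cycle. Slide $\gamma$ to $b$, and then slide $b$ to a colour other than $\gamma$ in a vacant component. By (P), the edge $xy$ keeps the colour $\gamma$, which is now spare, and $K$ is vacant again.

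So we may assume that $\gamma$ is spare or $R$ is a forest. We may also assume that $s$ does not miss $\gamma$. Let $c$ be a colour missed by $s$; if $\gamma$ is on the spine, choose $c$ so that $s$ lies between $c$ and $\gamma$. Slide $c$ to $b$. Then slide $b$ to $\gamma$ if $\gamma$ is spare, and otherwise apply Lemma 3 to $b$ and $\gamma$. Now $s$ misses $\gamma$, and by (P) the edge $xy$ still has colour $\gamma$.

The only colours of $K$ that can have been involved are its original spine colour, $b$ and $\gamma$. This proves the last assertion. ∎

## 4. The spine uses every neighbour of $r$

**Lemma 5.** *In a good colouring, $S\subseteq X$.*

*Proof.* We first show that none of the following can occur, in any good colouring, for any path $syx$ of $H$ with $s\in X\cap S$ and $x\in S\setminus X$.

- **(a)** $sy$ has a spare colour that $x$ misses.
- **(b)** $sy$ has a colour that $x$ misses, and $xy$ has a spare colour.
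- **(c)** $sy$ has a spare colour, and $s$ and $x$ miss a common colour.

For (a), let $x$ miss $a$ and $b$, where $a$ is the colour of $sy$. These two colours lie in one component, since $x$ is a link of $R$. By Lemma 4, we can make $s$ miss the colour $\gamma$ of $xy$ without involving $a$. Then $syx$ is the whole $\gamma a$-path at $s$, contrary to Lemma 2.

For (b), the colour of $sy$ is on the spine, by (a). Slide it to the colour of $xy$. By (P), neither edge changes colour, so we obtain (a).

For (c), slide the common missing colour $a$ to the colour of $sy$. Then $sy$ receives the colour $a$, which is now spare, so we again obtain (a).

Now suppose there is a vertex $x\in S\setminus X$, and choose $s\in X\cap S$. By Lemma 4, they are not adjacent. Each has $\Delta-2$ neighbours among the other $n-3$ vertices of $H$. Since $2(\Delta-2)>n-3$, they have a common neighbour $y$ in $H$.

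By Lemma 4, we may assume that $s$ misses the colour $\gamma$ of $xy$. The two colours $a,b$ missed by $x$ lie in one component, so one of them, say $a$, is spare. Slide $\gamma$ to $a$. Now $s$ and $x$ both miss $a$, the colours $b$ and $\gamma$ are spare, and $xy$ still has colour $\gamma$ by (P). By (c), the colour $\beta$ of $sy$ is on the spine.

*Case 1: $R$ has a cycle.* There are always at least two vacant components. Slide $a$ to a colour $\sigma\ne\gamma$ in a vacant component, and then slide $\beta$ to $a$. The edge $xy$ keeps its spare colour $\gamma$. By (b), the edge $sy$ cannot have received $a$, so it keeps $\beta$, which is now spare. Slide $a$ to a colour other than $\beta$ in a vacant component, and then slide $\sigma$ to $a$. This gives (c), a contradiction.

*Case 2: $R$ is a forest, and $s$ lies between $a$ and $\beta$ on the spine.* Apply Lemma 3 to $a$ and $\beta$. The edge $sy$ receives $a$, and $xy$ keeps its spare colour. This gives (b), a contradiction.

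*Case 3: $R$ is a forest, and $s$ does not lie between $a$ and $\beta$.* Read in a suitable direction, the spine is
$$\dots,\ \beta,\ \dots,\ p,\ a,\ s,\ c,\ \dots$$
for some link $p$ and colour $c$. Swap the $cb$-path given by Lemma 2, without the preliminary step of a slide. Now $s$ and $x$ both join $a$ to $b$, and no member of $X$ misses $c$. Next swap the $ac$-path at $p$, and let $t$ be its other end. Neither swap involves $\beta$ or $\gamma$.

Suppose $t\notin\{s,x\}$. Then $t\notin X$, and the links of $X\cup\{x\}$ form two disjoint pieces, each containing one half-link. One piece ends with $p$ at $c$, and the other ends with the parallel links $s,x$. The original spine colours and $b$ lay in distinct components of the forest $R-x$, and by (F2) they still do. So the span is infinite, contrary to Lemma 1.

Hence $t\in\{s,x\}$. The link $t$ now joins $c$ to $b$, and the other of $s,x$ still joins $a$ to $b$. The colouring is good, with spine
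$$\dots,\ \beta,\ \dots,\ p,\ c,\ t,\ b,\ \dots$$
Indeed, $R$ is unchanged except possibly for the name of the link $ab$, and in the set of spine colours $a$ has been replaced by $b$, from the same component. If $t=s$, we are in Case 2 with $b$ in place of $a$. If $t=x$, then (c) holds with the roles of $s$ and $x$ exchanged. Both are impossible. ∎

## 5. Proof of the theorem

By Lemma 5, in a good colouring $X=N_G(r)$ and $R$ has no links. So there is exactly one spare colour, and each slide is a single swap. Any spine colour can be made spare by one slide.

**Lemma 6.** *There is no path $syx$ in $H$ such that $s\in S$, $x\notin X$, and $x$ misses two distinct colours $a,b$.*

*Proof.* Suppose there is one. By Lemma 4, we may assume that $s$ misses the colour $\gamma$ of $xy$. If $s$ does not miss $b$, make $b$ spare and slide the other colour missed by $s$ to $b$. Then make $a$ spare. None of this involves $\gamma$. Now slide $\gamma$ to $a$. The vertex $s$ misses $a$ and $b$, and by (P) the edge $xy$ has the spare colour $\gamma$.

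The colour $\beta$ of $sy$ is therefore on the spine. By the symmetry between $a$ and $b$, assume that $s$ lies between $a$ and $\beta$. Slide $a$ to $\gamma$, and then slide $\beta$ to $a$. Now $s$ misses $\gamma$ and $b$, it lies between $\gamma$ and $a$ on the spine, and $xy$ still has colour $\gamma$.

If $sy$ has received the colour $a$, then $syx$ is the whole $\gamma a$-path at $s$, contrary to Lemma 3. Otherwise $sy$ still has the colour $\beta$, which is now spare. Slide $b$ to $\beta$. Then $sy$ has the spare colour $b$, and $syx$ is the whole $\gamma b$-path at $s$, contrary to Lemma 2. ∎

To finish, let $W=V(H)\setminus S$. Since $|W|=n-\Delta+1\le\Delta-1$, every vertex of $W$ with degree at least $\Delta-1$ in $H$ has a neighbour in $S$.

Suppose some $x\in W$ has $d_G(x)<\Delta$. Then $x\notin X=N_G(r)$. By Lemma 4, $x$ has no neighbour in $S$, so $d_H(x)\le\Delta-2$ and $x$ misses at least two colours. Let $y$ be a neighbour of $x$ with $d_G(y)=\Delta$. Then $y\in W$ and $d_H(y)\ge\Delta-1$, so $y$ has a neighbour $s\in S$. This contradicts Lemma 6.

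Thus every vertex of $G$ outside $S$ has degree $\Delta$, and
$$2|E(G)|=n\Delta-(\Delta-2)=(n-1)\Delta+2.$$
Finally, no vertex of $H$ misses the spare colour: members of $X$ miss only spine colours, and the other vertices miss none. Its edges form a perfect matching of $H$, so $n$ is odd. This proves the theorem. ∎
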